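\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{claim}[teo]{Claim}

\newcommand{\fsc}{\mathcal F_{sc}}
\newcommand{\fcc}{\mathcal F_{cc}}
\newcommand{\dd}{\text{--}}
\newcommand{\st}{{\ast}}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\LL}{\mathcal L}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{\textit{Case (#1)}}\ }

\title{Minimally non-circle graphs: the complete chordal list\\ and a finite description in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circle graphs are the intersection graphs of chords of a circle. Bonomo-Braberman, Dur\'an, Pardal and Safe found their minimal forbidden induced subgraphs within split graphs and left the chordal case open. We settle that case: the split list has to be enlarged by three infinite families and fifteen further graphs. Our method also gives a short proof that the split list is complete. For the whole class of circle graphs we do not obtain an explicit list, but we prove that the minimal forbidden induced subgraphs have bounded linear rank-width. Hence, although their number grows exponentially, a single finite automaton describes all of them.
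\end{abstract}

\section{Introduction}

A \emph{circle graph} is a graph whose vertices can be drawn as chords of a circle so that adjacency means crossing. The class goes back to work of Even and Itai~\cite{EI} on sorting with stacks. Naji~\cite{Naji} described it by a system of linear equations, Bouchet~\cite{Bou94} by excluded vertex-minors, and Geelen and Oum~\cite{GO} by excluded pivot-minors. Paul and Rutter~\cite{PR} recently showed that it can be recognized in linear time.

Graphs are finite and simple unless stated otherwise, and ``contains'' refers to induced subgraphs. A graph is \emph{chordal} if it contains no cycle of length at least four, and \emph{split} if its vertex set is the union of a clique and a stable set. Every split graph is chordal. A graph is \emph{minimally non-circle} if it is not a circle graph but all of its proper induced subgraphs are.

The minimally non-circle graphs have been determined only inside special classes, such as $P_4$-tidy graphs, tree-cographs and linear-domino graphs~\cite{BDGS}. Bonomo-Braberman, Dur\'an, Pardal and Safe~\cite{BDPS} determined the split ones, which form a family $\fsc$, and posed the same question for chordal graphs. In this work we answer it.

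We specify a graph by a clique $S$ and the components of the rest of the graph. Each vertex outside $S$ is written as its set of neighbors in $S$, and $\st$ stands for all of $S$. Dashes indicate a path and $\triangle$ a triangle. For example, $\st\dd a$ is an edge $xy$ where $x$ is adjacent to all of $S$ and the only neighbor of $y$ in $S$ is $a$.

For $m\ge2$, let $T_m=\{s_0,\dots,s_m\}$, with one more vertex $b$ if $m$ is even. The graphs $X_0(m)$, $X_1(m)$, $X_2(m)$ have the clique $T_m$, the one-vertex components $s_0s_1,s_1s_2,\dots,s_{m-1}s_m$, and two more components:
\[
X_0(m):\ T_m-s_0,\ T_m-s_m;\qquad X_1(m):\ T_m-s_0,\ \st\dd s_m;\qquad X_2(m):\ \st\dd s_0,\ \st\dd s_m .
\]
The \emph{$k$-sun} has the clique $\{1,\dots,k\}$ and the components $12,23,\dots,k1$. A \emph{center} is an extra vertex adjacent exactly to this clique. The family $\fsc$ consists of:
\begin{itemize}
\item the $k$-suns with $k\geq4$ even, and the $k$-suns with center with $k\ge3$ odd;
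\item $X_0(m)$ and $X_1(m)$ for $m\ge2$; in~\cite{BDPS} these are $F_1(m+2)$ and $F_2(m+2)$ for odd $m$, and $M_{II}(m+2)$ and $M_{III}(m+2)$ for even $m$;
\item five graphs whose clique consists of the digits shown: tent${}\vee K_1$ $(124,234,134)$, net${}\vee K_1$ $(12,13,14)$, $F_0$ $(123,234,345)$, $M_{IV}$ $(12,34,56,246)$ and $M_V$ $(12,34,1234,145)$.
\end{itemize}

For $n\ge2$ and $z\in\{a,b\}$, the graph $H(n,z)$ consists of a path $q_1\cdots q_n$, two adjacent vertices $a,b$ adjacent to every $q_i$, a vertex $y$ with neighbors $a,q_1$, and a vertex $y'$ with neighbors $z,q_n$. Adding a vertex $w$ with neighbors $a,b$ gives $H^+(n,z)$. Put
\[
Y(n)=\begin{cases}H(n,a)&n\text{ even}\\ H(n,b)&n\text{ odd}\end{cases}\quad(n\ge4),\qquad
Y^+(n)=\begin{cases}H^+(n,b)&n\text{ even}\\ H^+(n,a)&n\text{ odd}\end{cases}\quad(n\ge3).
\]
Let $\fcc$ consist of $\fsc$, the three families $X_2(m)$, $Y(n)$, $Y^+(n)$, and the graphs of Table~\ref{tab}. For each $N\ge11$ it has four members of order $N$.

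\begin{table}[ht]
\centering
\begin{tabular}{lll|lll}
\hline
 & $S$ & components & & $S$ & components\\
\hline
$E_1$ & $ab$ & $\st\dd a,\ \st\dd a,\ \st\dd a$ & $E_9$ & $abc$ & $b\dd\st\dd c,\ \st\dd a$\\
$E_2$ & $ab$ & $\st\dd a,\ \st\dd a,\ \st\dd b$ & $E_{10}$ & $abc$ & $b\dd\st\dd\st\dd c,\ \st\dd a$\\
$E_3$ & $abc$ & $\st\dd a,\ \st\dd b,\ \st\dd c$ & $E_{11}$ & $abc$ & $b\dd\st\dd\st\dd c,\ \st\dd bc$\\
$E_4$ & $abc$ & $\st\dd a,\ \st\dd b,\ ab$ & $E_{12}$ & $abc$ & $b\dd\st\dd ab,\ \st\dd a$\\
$E_5$ & $abc$ & $\st\dd ac,\ \st\dd b,\ ab$ & $E_{13}$ & $abc$ & $b\dd\st\dd ab,\ \st\dd bc$\\
$E_6$ & $abc$ & $\st\dd ac,\ \st\dd ac,\ ab$ & $E_{14}$ & $abc$ & $\triangle(b,\st,ab),\ \st\dd a$\\
$E_7$ & $abc$ & $\st\dd ac,\ \st\dd bc,\ ab$ & $E_{15}$ & $abc$ & $\triangle(b,\st,ab),\ \st\dd bc$\\
$E_8$ & $abcd$ & $\st\dd ab,\ \st\dd ac$ & & & \\
\hline
\end{tabular}
\caption{Fifteen graphs on eight or nine vertices.}\label{tab}
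\end{table}

\begin{teo}\label{main}
A chordal graph is a circle graph if and only if it contains no member of $\fcc$. Every member of $\fcc$ is chordal and minimally non-circle.
\end{teo}

Our second result concerns all graphs. Let $\Sigma_k$ be the alphabet of triples $(i,J,f)$ with $i\in[k]$, $J\subseteq[k]$ and $f\colon[k]\to[k]$. A word over $\Sigma_k$ \emph{encodes} a graph as follows. The letter $(i,J,f)$ creates a vertex with label $i$, joins it to the earlier vertices with label in $J$, and then applies $f$ to all labels.

\begin{teo}\label{general}
The minimally non-circle graphs have bounded linear rank-width. There are an integer $k$ and a finite automaton over $\Sigma_k$ such that the graphs encoded by the accepted words are precisely the minimally non-circle graphs. The number of these graphs of order $N$ is $2^{\Theta(N)}$.
\end{teo}

The conflict graph used below is an analogue of the antipodality graph of Monma and Wei~\cite{MW} for path graphs. Several members of $\fcc$ also appear in the list of L\'ev\^eque, Maffray and Preissmann~\cite{LMP} for that class, and those with a universal vertex come from Gallai's list~\cite{Gal}. The work closest to Theorem~\ref{general} is the irrelevant vertex theorem of Barabash, Geelen, McCarty, McFarland and Wollan~\cite{BGMMW} for apex circle graphs of large rank-width. A bound on ordinary rank-width may well follow from it. We need linear rank-width, and we do not use their theorem.

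Section~\ref{sec:prelim} studies circle models along a clique separator. Section~\ref{sec:chordal} proves Theorem~\ref{main}, treating the possible separators case by case. Section~\ref{sec:general} proves Theorem~\ref{general}, and Section~\ref{sec:final} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

A \emph{model} of a graph is a cyclic word in which every vertex occurs twice and two vertices alternate if and only if they are adjacent. The circle graphs are the graphs that have a model. To \emph{wrap} a factor $\omega$ with distinct letters is to replace it by $v\omega v$; this adds a vertex $v$ adjacent exactly to the letters of $\omega$. In particular, adding a pendant vertex preserves being a circle graph.

A set $P$ \emph{splits} a set $Q$ if $Q\cap P$ and $Q\setminus P$ are both nonempty. Two sets \emph{overlap} if each splits the other, and are \emph{nested} if one includes the other.

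\subsection{Pieces of a clique}

Let $S$ be a nonempty clique of a chordal graph $G$. The components of $G-S$ are the \emph{pieces}. The \emph{trace} of $v\notin S$ is $t(v)=N(v)\cap S$, and $v$ is \emph{full} if $t(v)=S$. For a set $D$ of vertices, $t(D)$ is the union of their traces, and $D$ \emph{splits} $Q$ if one of these traces does. We call $S$ a \emph{base} if at least two pieces have a full vertex.

\begin{lema}\label{lem:trace}
\begin{enumerate}
\item[(a)] If $s\in S$ is adjacent to both ends of an induced path of $G-S$, then it is adjacent to every vertex of the path.
\item[(b)] Every connected set $D$ of $G-S$ has a vertex with trace $t(D)$. In particular, adjacent vertices have nested traces.
\item[(c)] If a piece has a full vertex and splits $T\subseteq S$, then it has an edge $xy$ such that $T\subseteq t(x)$ and $t(y)$ splits $T$.
\end{enumerate}
\end{lema}

\begin{proof}
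Part (a) is immediate from chordality. For (b), take $u\in D$ with maximal trace and suppose $s\in t(D)\setminus t(u)$. Take a shortest path in $D$ from $u$ to a neighbor $v$ of $s$. Some $s'\in t(u)$ is not adjacent to $v$. The part of the path that starts at the last neighbor of $s'$ forms, with $s$ and $s'$, an induced cycle of length at least four, a contradiction. For (c), take an induced path from a full vertex to a vertex whose trace splits $T$. By (a) all its traces meet $T$. Let $y$ be its first vertex whose trace does not include $T$, and $x$ the preceding one.
\end{proof}

A \emph{half-model} of a union $D$ of pieces is a linear word in which each vertex of $S$ occurs once and each vertex of $D$ twice, such that
\begin{itemize}
\item two vertices of $D$ alternate if and only if they are adjacent, and
\item $t(v)$ is the set of letters of $S$ between the two occurrences of $v$.
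\end{itemize}
The resulting ordering of $S$ is \emph{admissible} for $D$, and so is its reverse. In an admissible ordering every trace of $D$ is an interval. The trace of a neighbor of a full vertex is an initial or a final segment.

Two pieces $D,D'$ \emph{conflict} if $D$ splits $t(D')$ and $D'$ splits $t(D)$. We consider two conditions:
\begin{itemize}
\item[(B)] the conflict graph on the pieces is bipartite;
\item[(O)] some ordering of $S$ is admissible for every piece.
\end{itemize}

\begin{lema}\label{lem:glue}
If (B) and (O) hold, then $G$ is a circle graph. If $S$ is a base, the converse holds as well.
\end{lema}

\begin{proof}
Fix an ordering as in (O). We show by induction that pairwise non-conflicting pieces have a joint half-model with this ordering. Pieces with empty trace can be appended at the end, so assume there are none.

Choose a piece $D'$ with $|t(D')|$ minimum and, subject to this, such that $D'$ splits $t(D')$ if possible. No other piece $D$ splits $t(D')$. Otherwise $D'$ does not split $t(D)$, so $t(D)\subseteq t(D')$ by Lemma~\ref{lem:trace}(b). Then $t(D)=t(D')$, and by the choice of $D'$ the two pieces conflict.

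Take a joint half-model of the other pieces. Suppose that one of their vertices occurs between two consecutive elements of the interval $t(D')$. Its trace does not split $t(D')$, so both its occurrences lie there. By connectivity its whole piece lies there and has empty trace, which is impossible. Thus $t(D')$ is a factor of the word. Replace it by the factor of a half-model of $D'$ that runs from the first to the last letter of $D'$. This completes the induction. Concatenating the words of the two classes given by (B) yields a model of $G$.

Conversely, take a model of $G$, and full vertices $x,x'$ in distinct pieces $C,C'$. Pieces are connected and mutually nonadjacent, so each piece lies in a single gap between consecutive letters of any other piece. Let $\beta$ be the gap of $C$ that holds $C'$, and $\alpha$ the rest of the word. Every piece lies in $\alpha$ or in $\beta$.

The factor $\beta$ lies on one side of the chord $x$ and includes one side of $x'$. Hence each $s\in S$ occurs once in $\beta$ and once in $\alpha$. As $S$ is a clique, $\alpha$ and $\beta$ order $S$ in the same way, which gives (O). Of two pieces in the same factor, one, say $D'$, has no letter of the other, $D$, between its first and last letters. Then $D$ does not split $t(D')$. This gives (B).
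\end{proof}

\subsection{Admissible orderings}

Suppose first that $|S|=3$. A piece \emph{excludes} $z\in S$ if $z$ is the middle element of no admissible ordering. A \emph{$z$-edge} is an edge $xy$ of $G-S$ with $x$ full and $t(y)\in\{\{z\},S-z\}$. A \emph{chain} is an induced path $xp_1\cdots p_ky$ of $G-S$ with $k\ge1$, where $x$ is full, all the $p_i$ have the same two-element trace $\{u,v\}$, and $t(y)=\{u\}$.

\begin{lema}\label{lem:three}
Let $|S|=3$ and let $C$ be a piece.
\begin{enumerate}
\item[(a)] If $C$ has a $z$-edge or a vertex with trace $S-z$, then $C$ excludes $z$.
\item[(b)] If $C$ has a chain as above, then the middle element of every admissible ordering is $u$ for odd $k$, and $v$ for even $k$.
\item[(c)] If $C$ has a full vertex and no chain, and $\{z\}$ or $S-z$ is a trace of $C$, then $C$ has a $z$-edge.
\end{enumerate}
\end{lema}

\begin{proof}
Part (a) is clear. For (b), we may assume that $u,v$ precede the third element of $S$. The vertices $x,p_1,\dots,p_k,y$ span intervals of the half-model, all through the letter $u$. Consecutive intervals overlap and the others are nested. So the steps from one interval to the next go alternately left and right, and the first goes left. For even $k$ the last step goes left, so $t(y)$ holds the first of $u,v$. For odd $k$ it goes right, so $t(y)$ holds the second.

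For (c), take a shortest path from a full vertex to a vertex with the given trace $Q$. By Lemma~\ref{lem:trace}(a), its inner vertices have traces strictly between $Q$ and $S$. By Lemma~\ref{lem:trace}(b) these traces are equal. As there is no chain, the path is a single edge.
\end{proof}

Now let $S$ be arbitrary. A piece $C$ \emph{separates} two elements of $S$ if they have different neighbors in $C$. The classes of unseparated elements are the \emph{atoms} of $C$.

\begin{lema}\label{lem:rigid}
Let $C$ be a piece with a full vertex and an admissible ordering. Then the atoms of $C$ can be ordered so that the admissible orderings are exactly those that list the atoms one after another, in this order or in the reverse order.
\end{lema}

\begin{proof}
A half-model restricts to a half-model for each three-element set $T\subseteq S$, and we apply Lemma~\ref{lem:three} to $T$. If $T$ meets exactly two atoms, there is no chain, and the element that is alone in its atom is excluded. If $T$ meets three atoms, then there is a chain or two elements are excluded; either way the middle element is determined. So atoms are intervals, and their order is determined up to reversal. Permuting the letters of an atom preserves a half-model.
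\end{proof}

\subsection{Strings}

Sets $W_1,\dots,W_m$ form a \emph{string} on distinct elements $s_0,\dots,s_m$ if $W_j\cap\{s_0,\dots,s_m\}=\{s_{j-1},s_j\}$ for all $j$. The string \emph{avoids} $b$ if $b$ lies in no $W_j$.

\begin{lema}\label{lem:path}
Let $W_1,\dots,W_m$, $m\ge2$, be an induced path in the overlap graph of a family of sets. Suppose that neither $W_1$ nor $W_m$ is included in another $W_j$. Then the sets form a string on any $s_0\in W_1\setminus W_2$, $s_j\in W_j\cap W_{j+1}$ $(0<j<m)$ and $s_m\in W_m\setminus W_{m-1}$.
\end{lema}

\begin{proof}
If $W\subseteq Z$ and $W'$ overlaps $W$ but not $Z$, then $W'\subseteq Z$. So $W_i\subseteq W_j$ with $|i-j|\ge2$ would imply $W_1\subseteq W_j$ or $W_m\subseteq W_j$. Hence nonconsecutive sets are disjoint.
\end{proof}

\begin{lema}\label{lem:cuts}
Let $\mathcal W$ be a family of subsets of $S$, and call an ordering \emph{good} if every member of $\mathcal W$ is an interval. Let $Q_1,\dots,Q_r$ be a partition of $S$, and suppose that each $L_i=Q_1\cup\dots\cup Q_i$ is an initial segment of some good ordering. Then one of the following holds:
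\begin{enumerate}
\item[(i)] some good ordering has every $L_i$ as an initial segment;
\item[(ii)] for some $i$ and some $b\in Q_i$, there is a string in $\mathcal W$ that avoids $b$, with $s_0\in L_{i-1}$, $s_m\notin L_i$ and $s_1,\dots,s_{m-1}\in Q_i$.
\end{enumerate}
\end{lema}

\begin{proof}
If two good orderings have the same set $P$ as an initial segment, we can \emph{splice} them: using the first on $P$ and the second on $S\setminus P$ gives a good ordering. So, assuming that (ii) fails, it suffices to find for each $1<i<r$ a good ordering in which $L=L_{i-1}$ is initial and $R=S\setminus L_i$ is final.

Take good orderings $\sigma$ with $L$ initial and $\tau$ with $R$ final. Let $\ell$ be the last element of $L$ in $\sigma$, let $\rho$ be the first element of $R$ in $\tau$, and put $U=Q_i\cup\{\ell,\rho\}$. A member of $\mathcal W$ that is split by $L$ meets $L$ in a final segment of $\sigma|L$, and similarly for $R$. It is therefore enough to order $U$ from $\ell$ to $\rho$ so that all sets $W\cap U$ are intervals; we then use $\sigma$ on $L$ and $\tau$ on $R$. Restrict everything to $U$ and discard the sets equal to $U$. Now $\sigma$ starts with $\ell$ and $\tau$ ends with $\rho$.

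Suppose that no sequence of consecutively intersecting sets leads from $\ell$ to $\rho$. Then some $P\subseteq U-\rho$ with $\ell\in P$ splits no set, and $\sigma|P$ followed by $\tau|(U\setminus P)$ works. Otherwise, a shortest such sequence $W_1,\dots,W_m$ is a string from $\ell$ to $\rho$. It covers $U$, because (ii) fails, and so $m\ge2$. The set $W_1$ is initial in $\sigma$. The set $W_2\cup\dots\cup W_m$ is a final segment of $\tau$ that misses $\ell$, so $W_1$ is also initial in $\tau$. Splice at $W_1$.
\end{proof}

\section{Characterization by forbidden induced subgraphs of circle graphs within chordal graphs}\label{sec:chordal}

In Sections~\ref{sub:split}--\ref{sub:order}, $G$ is a minimally non-circle chordal graph that contains no member of $\fcc$, and we reach a contradiction in each case. Section~\ref{sub:min} completes the proof of Theorem~\ref{main}.

\subsection{Split graphs}\label{sub:split}

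This case is covered by the main theorem of~\cite{BDPS}. We include a short independent proof. Let $V(G)$ be partitioned into a clique $K$ and a stable set $I$, and call the neighborhoods of the vertices of $I$ \emph{rows}.

We use a theorem of Pardal, Dur\'an, Grippo and Safe~\cite{PDGS}, which builds on that of Tucker~\cite{Tuc}. It states that a $(0,1)$-matrix has the consecutive-ones property for its rows and a bipartite overlap graph, unless it has as a configuration a Tucker matrix, $F_0$, or $F_1(k)$ or $F_2(k)$ with $k\geq5$ odd. The Tucker matrices correspond to the suns, net${}\vee K_1$, $M_{IV}$, $M_V$, and the graphs $X_0(m)$, $X_1(m)$ with $b$ present for both parities of $m$. So the theorem gives the following.

\begin{lema}\label{lem:nosun}
If a set of rows of $G$ includes no sun, then its overlap graph is bipartite, and its members are intervals of some ordering of $K$.
\end{lema}

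By Lemma~\ref{lem:glue} with $S=K$, the rows of $G$ therefore include a sun. That is, there are rows $P_1,\dots,P_n$, the \emph{petals}, and $k_1,\dots,k_n\in K$ with $P_i\cap\{k_1,\dots,k_n\}=\{k_i,k_{i+1}\}$, indices taken modulo $n$. Choose $n$ minimum and then $\sum|P_i|$ maximum. Note that $n$ is odd.

\begin{claim}
Every $z\in K$ lies in exactly one petal or in exactly two consecutive petals.
\end{claim}

\begin{proof}
If $z$ lies in no petal, it is a center. If it lies in three consecutive petals, we find tent${}\vee K_1$ for $n=3$ and $F_0$ for $n\ge5$. In any other violation, $z$ lies in $P_i$ and $P_j$ and in no petal between them, where $2\le j-i\le n-2$. Then $P_i,\dots,P_j$ form a shorter sun on $z,k_{i+1},\dots,k_j$.
\end{proof}

So $P_i$ is the disjoint union of $A_i=P_{i-1}\cap P_i$, of $A_{i+1}$, and of a possibly empty set $B_i$ that meets no other petal.

\begin{claim}
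Every row $W$ is included in a petal.
\end{claim}

\begin{proof}
Suppose not, and assume first that $W$ includes a petal, say $P_1$. If $W$ holds no $k_i$ other than $k_1,k_2$, it can replace $P_1$, against maximality. If it holds every $k_i$, its vertex is a center. Otherwise it holds some $k_i$ and $k_j$ and none between them, where $2\le j-i\le n-2$. Then $P_i,\dots,P_{j-1},W$ form a shorter sun.

Hence $W$ overlaps every petal that it meets. If $W$ meets $A_i$, then $W,P_{i-1},P_i$ overlap pairwise and share a vertex. By Lemma~\ref{lem:nosun} they form a sun, and we find tent${}\vee K_1$. So $W$ misses every $A_i$ and meets two sets $B_i$, $B_j$. Then $W$ forms a sun with each of the two arcs of petals from $P_i$ to $P_j$. These suns have $n+4$ rows in total, so one of them is even, a contradiction.
\end{proof}

Suppose that $I$ consists only of the $n$ petal vertices. Write the word $A_1B_1A_2B_2\cdots A_{2n}B_{2n}$, indices modulo $n$, and wrap $A_iB_iA_{i+1}$ for $i=1,3,\dots,2n-1$. As $n$ is odd, this is a model of $G$, a contradiction.

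So we may assume that $S=P_1$ includes the row of some vertex other than its own vertex $v$. The clique $S$ is a base. One piece $C$ includes $K\setminus S$, and the other pieces are single vertices; let $\mathcal W$ be the family of their traces. Each trace of $C\cap I$ is included in $A_1$ or in $A_2$, and both $A_1$ and $A_2$ occur.

For $i=1,2$, obtain $G_i$ and $C_i$ from $G$ and $C$ by deleting the vertices of $C\cap I$ whose trace is not included in $A_i$. The graphs $G_1$, $G_2$ and $G[S\cup C\cup\{v\}]$ are proper induced subgraphs with base $S$, so they satisfy (B) and (O). In particular $C$ has an admissible ordering. Let $Q_1,\dots,Q_r$ be its atoms in order. Every vertex of $C\cap I$ has a full neighbor, so we may assume that the traces inside $A_1$ are initial segments and those inside $A_2$ are final segments. Each $L_i$ with $i<r$ is then a trace of $C_1$ or the complement of a trace of $C_2$. Hence it is initial in some good ordering.

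Suppose that (O) fails for $G$. Then outcome (ii) of Lemma~\ref{lem:cuts} holds. If $Q_i\subseteq A_1$, then $b$ lies between $s_0$ and $s_m$ in every ordering admissible for $C_1$. But in a good ordering the union of the string is an interval that misses $b$. This contradicts (O) for $G_1$. The case $Q_i\subseteq A_2$ is symmetric. So $Q_i=B_1$, and the string forms a sun with $P_2,\dots,P_n$ that has $b$ as a center, a contradiction.

Thus (B) fails for $G$. An induced odd cycle of the conflict graph must use $C$, so it is $C,w_1,\dots,w_m$ with $m$ even. Put $W_j=t(w_j)$. Then $C$ splits $W_1$, $W_m$ and no other $W_j$. By (B) for $G_1$ and $G_2$, we may assume that $C_1$ splits only $W_1$ and $C_2$ splits only $W_m$. In particular, Lemma~\ref{lem:path} applies.

The set $W_1\cup\dots\cup W_{m-1}$ meets $A_1$ and is not split by $A_2$, so it misses $A_2$. Likewise $W_2\cup\dots\cup W_m$ meets $A_2$ and misses $A_1$. We obtain a string with $s_0\in A_1$, $s_m\in A_2$ and all other $s_j$ in $B_1$. With $P_2,\dots,P_n$ it forms a sun with $m+n-1$ rows. This number is even, a contradiction.

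\subsection{Graphs with three large pieces}\label{sub:three}

From now on $G$ is not split, so it contains two disjoint edges with no edge between them~\cite{FH}. Call a component \emph{large} if it has at least two vertices. Choose an inclusion-minimal set $S$ such that $G-S$ has at least two large components. Every vertex of $S$ has a neighbor in every large component. So $S$ is a minimal separator of the connected chordal graph $G$, and hence a nonempty clique. By Lemma~\ref{lem:trace}(b), every large piece has a full vertex.

Replacing a large piece by one of its full vertices gives a proper induced subgraph with base $S$. Therefore
\begin{equation}\label{star}
\text{(B) and (O) hold once any one large piece is disregarded.}
\end{equation}
In particular, Lemma~\ref{lem:rigid} applies to every large piece. Every large piece splits $S$, since otherwise it would conflict with no piece and admit every ordering. So any two large pieces conflict. A one-vertex piece $w$ conflicts with a large piece $C$ if and only if $t(w)\ne S$ and $C$ splits $t(w)$.

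We often use the following consequence of Lemma~\ref{lem:glue}, which we call \emph{minimality}: an induced subgraph that violates (B) or (O) at some base is all of $G$.

Suppose that there are three large pieces. Take a minimal set $T\subseteq S$ split by all three, and in each of them an edge $x_iy_i$ as in Lemma~\ref{lem:trace}(c). By minimality, $S=T$ and these edges are all the pieces. If $|S|=2$, then $G$ is $E_1$ or $E_2$.

If $|S|\ge3$, then for each $s\in S$ some $t(y_i)$ does not split $S-s$, and so equals $\{s\}$ or $S-s$. Different elements $s$ give different indices $i$, so $|S|=3$. If some $t(y_i)$ has two elements, then $G-x_i$ violates (O) by Lemma~\ref{lem:three}(a). Hence $G=E_3$.

So there are exactly two large pieces, $C$ and $C'$. Let $\mathcal W$ be the family of traces of the other pieces.

\begin{claim}\label{cl:X}
There is no string in $\mathcal W$ with $m\ge2$, avoiding a vertex $b\in S$ if $m$ is even, such that the atoms of $C$ partition $T_m$ into $\{s_0\}$ and $T_m-s_0$, and those of $C'$ partition it into $\{s_m\}$ and $T_m-s_m$.
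\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:trace}(c) to $T_m$. Then $C$ has an edge of type $\st\dd s_0$ or a vertex of type $T_m-s_0$, and similarly for $C'$. We find $X_0(m)$, $X_1(m)$ or $X_2(m)$.
\end{proof}

\subsection{Graphs whose conflict graph is not bipartite}\label{sub:odd}

Suppose that (B) fails. By~\eqref{star}, an induced odd cycle of the conflict graph has the form $C,w_1,\dots,w_m,C'$ with $m$ odd. Put $W_j=t(w_j)$.

\case{1} \textit{$m\ge3$.} Among the $W_j$, the piece $C$ splits only $W_1$ and $C'$ splits only $W_m$. So Lemma~\ref{lem:path} applies. The set $W_2\cup\dots\cup W_m$ lies in one atom of $C$, and we choose $s_0\in W_1$ outside that atom. We choose $s_m$ symmetrically. This contradicts Claim~\ref{cl:X}.

\case{2} \textit{$m=1$.} Two partitions of a set, each with at least two classes, always separate a common pair. So there are $a,b\in W_1$ separated by both $C$ and $C'$. Take $c\in S\setminus W_1$. By minimality, $S=\{a,b,c\}$.

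Let $xp_1\cdots p_ky$, $k\ge0$, be a shortest path in $C$ from a full vertex to a vertex whose trace splits $\{a,b\}$. By Lemma~\ref{lem:trace}, every $p_i$ has trace $\{a,b\}$, and $k=0$ if $c\in t(y)$. Define $x'p'_1\cdots p'_{k'}y'$ in $C'$ in the same way. By minimality, these two paths and $w_1$ are all the pieces.

Every $H^+(n,z)$ with $n\ge3$ contains $Y(n)$, $Y^+(n)$ or $H^+(3,b)=E_4$. Also, $H^+(2,a)$ is net${}\vee K_1$. We have three possibilities.
\begin{itemize}
\item If neither $y$ nor $y'$ is adjacent to $c$, then $G$ is some $H^+(k+k'+3,z)$, with path $p_k\cdots p_1xcx'p'_1\cdots p'_{k'}$.
\item If only one is, say $y$, then $G-x$ is some $H^+(k'+2,z)$. It must be $H^+(2,b)$, and then $G=E_5$.
\item If both are, then $G$ is $E_6$ or $E_7$.
\end{itemize}
Each possibility is a contradiction.

\subsection{Graphs with no common admissible ordering}\label{sub:order}

We may now assume that (B) holds and (O) fails.

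\case{1} \textit{Some ordering $\sigma$ is admissible for both $C$ and $C'$.} The nonempty intersections of an atom of $C$ with an atom of $C'$ are intervals $Q_1,\dots,Q_r$ of $\sigma$. Each $L_i$ is a union of atoms of $C$ or a union of atoms of $C'$. By~\eqref{star} and Lemma~\ref{lem:rigid}, it is initial in some good ordering. Since (O) fails, outcome (ii) of Lemma~\ref{lem:cuts} holds.

Each of $s_0,s_m$ is separated from $b$ by $C$ or by $C'$. No single piece separates both from $b$. Otherwise $b$ would lie between them in every ordering admissible for that piece, which is impossible in a good ordering and contradicts~\eqref{star}. So, say, $C$ separates only $s_0$ from $b$, and $C'$ only $s_m$. If $m=1$, the vertex with trace $W_1$ conflicts with both $C$ and $C'$, against (B). If $m\ge2$, we contradict Claim~\ref{cl:X}.

\case{2} \textit{No ordering is admissible for both $C$ and $C'$.} Order the atoms of each piece as in Lemma~\ref{lem:rigid}. Call a pair separated by both pieces \emph{concordant} if the two orders agree on it, and \emph{discordant} otherwise. Both kinds occur. Otherwise, after reversing one order if necessary, the lexicographic combination of the two would be admissible for both pieces.

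Suppose that no concordant pair meets a discordant one, and take one pair of each kind, $\{u,v\}$ and $\{u',v'\}$. Each of $uu',u'v,vv',v'u$ lies in an atom of $C$ or of $C'$, and cyclically consecutive ones cannot do so for the same piece. So one piece partitions these four vertices as $uu'\mid vv'$ and the other as $uv'\mid vu'$. Lemma~\ref{lem:trace}(c) gives $E_8$.

Hence there are a concordant pair $\{a,b\}$ and a discordant pair $\{a,c\}$. For one piece, say $C$, the atom of $a$ lies strictly between those of $b$ and $c$. For $C'$ it lies strictly before both or strictly after both. By Lemma~\ref{lem:rigid} applied to $\{a,b,c\}$ and by minimality, $S=\{a,b,c\}$ and there are no other pieces. Moreover, $C$ excludes $b$ and $c$, and $C'$ excludes $a$.

By Lemma~\ref{lem:three} and minimality, a piece that has a chain is equal to that chain. If $C$ has no chain, then it has a $b$-edge and a $c$-edge.

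\case{2.1} \textit{$C'$ has no $a$-edge.} If $C'$ had no chain, it would have a $b$-edge and a $c$-edge and would exclude all of $S$. So $C'$ is a chain, with $k'$ inner vertices. Their trace is not $\{b,c\}$, so we may assume that it is $\{a,b\}$. Then $C'$ forces $b$ to be the middle element.

If $C$ has a $b$-edge, we exchange $C$ with $C'$ and $a$ with $b$, and pass to Case~(2.2). Otherwise $C$ is a chain whose $k$ inner vertices also have trace $\{a,b\}$. By Lemma~\ref{lem:three}(b), the last vertices of the two chains have equal traces if and only if $k+k'$ is odd. Hence $G=Y(k+k'+3)$.

\case{2.2} \textit{$C'$ has an $a$-edge $x'y'$.} By minimality, $C'=\{x',y'\}$.

Suppose that $C$ is a chain $xp_1\cdots p_ky$, say with $t(p_i)=\{a,b\}$. Then $t(y)=\{a\}$ for odd $k$ and $t(y)=\{b\}$ for even $k$.
\begin{itemize}
\item If $t(y')=\{a\}$, then $G=Y(k+3)$.
\item If $t(y')=\{b,c\}$ and $k\ge2$, then $G-x'=Y(k+2)$.
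\item If $t(y')=\{b,c\}$ and $k=1$, then $G=E_{14}$, as is seen from the base $\{a,b,x\}$.
\end{itemize}

So $C$ has a $b$-edge $x_1y_1$ and a $c$-edge $x_2y_2$. Vertices with overlapping traces alternate in a half-model, so by Lemma~\ref{lem:trace}(b) the traces of $y_1$ and $y_2$ do not both have two elements.

Suppose that one does, say $t(y_2)=\{a,b\}$ and $t(y_1)=\{b\}$. By Lemma~\ref{lem:three}(a) and minimality, $C=\{x_1,y_1,y_2\}$ and $x_2=x_1$. Then $G$ is one of $E_{12},\dots,E_{15}$.

Finally, let $t(y_1)=\{b\}$ and $t(y_2)=\{c\}$, so that $y_1$ and $y_2$ are nonadjacent. Choose $x_1=x_2$ if possible. By minimality $C=\{x_1,x_2,y_1,y_2\}$, so $C$ is $b\dd\st\dd c$ or $b\dd\st\dd\st\dd c$. Then $G$ is $E_9$, $E_{10}$ or $E_{11}$, unless the pieces are $b\dd\st\dd c$ and $\st\dd bc$. In that case $G-x'$ is a $3$-sun with center $a$. This is the final contradiction.

\subsection{Minimality and proof of Theorem~\ref{main}}\label{sub:min}

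We have shown that every chordal graph with no member of $\fcc$ is a circle graph. The members of $\fcc$ are visibly chordal, and those of $\fsc$ are minimally non-circle by~\cite{BDPS}. It remains to treat the others. For $Y(n)$ and $Y^+(n)$ we use the base $S=\{a,b,q_2\}$. Its pieces are the $a$-edge $q_1y$, the path $q_3\cdots q_ny'$, and possibly $w$. For $n\geq4$ this path is a chain with $k=n-3$.

\begin{lema}
No member of $\fcc\setminus\fsc$ is a circle graph.
\end{lema}

\begin{proof}
We apply Lemma~\ref{lem:glue}. The conflict graph is an odd cycle for $E_1,\dots,E_7$, for $Y^+(n)$, and for $X_2(m)$ with $m$ odd. In $E_9,\dots,E_{15}$ and $Y(n)$, every element of $S$ is excluded by Lemma~\ref{lem:three}. In $E_8$, the sets $\{a,b\}$ and $\{a,c\}$ cannot both be end segments. In $X_2(m)$ with $m$ even, $s_0$ and $s_m$ would be the two ends of the ordering and $T_m-b$ would be an interval, which is impossible.
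\end{proof}

\begin{prop}
If $G\in\fcc\setminus\fsc$ and $v\in V(G)$, then $G-v$ is a circle graph.
\end{prop}

\begin{proof}
Every piece of $G$ has a half-model. For an edge or a chain, wrap $S$ with the full vertex, and then repeatedly wrap an occurrence of the latest vertex together with the next trace. For $b\dd\st\dd c$, $b\dd\st\dd\st\dd c$, $b\dd\st\dd ab$ and $\triangle(b,\st,ab)$, take respectively
\[
y_1xby_1ay_2cxy_2,\qquad x_2y_1x_1by_1ay_2cx_2y_2x_1,\qquad pyxbyapcx,\qquad ypxbyapcx .
\]
So Lemma~\ref{lem:rigid} gives the admissible orderings, and we verify (B) and (O) for $G-v$. Note that if $u$ has degree two and $G-u$ is a circle graph, then so is $G-v$ for each neighbor $v$ of $u$, because $u$ is pendant in $G-v$.

\case{1} \textit{$G=X_2(m)$.} Deleting a vertex of degree two turns the conflict graph into a union of paths. The ordering $s_0,\dots,s_m$ is then admissible, with $b$ (if present) inserted first, last, or between $s_{j-1}$ and $s_j$, according to the deleted vertex. Deleting $b$ leaves an even cycle of conflicts and the same ordering. Every other vertex has a neighbor of degree two.

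\case{2} \textit{$G$ is not $X_2(m)$, and $v\in S$.} If $|S-v|\le2$, then (O) is automatic. Only pieces that have a full vertex and split $S-v$ can then conflict, and there are at most two of them. In $E_8-v$ there are two pieces, and each excludes just one element.

\case{3} \textit{$G$ is $Y(n)$ or $Y^+(n)$, and $v\notin S$.} After deleting $y$ there is at most one conflict, and the path has an admissible ordering with $a,b$ consecutive. The vertex $y'$ is symmetric to $y$. In $Y^+(n)-w$, the ordering $a,b,q_2$ is admissible. The vertices $q_1,q_n$ have neighbors of degree two. After deleting any other $q_i$, use the clique $\{a,b\}$: the two paths have half-models by wrapping, and there is only one conflict.

\case{4} \textit{$G=E_i$, and $v\notin S$ is not full.} At most two pieces still split $S$, so (B) holds. Condition (O) is clear for $E_1,E_2,E_8$. In the other graphs two non-full vertices remain outside $S$. Each excludes one element, and any element not excluded by them can be the middle one.

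\case{5} \textit{$G=E_i$, and $v$ is full with no neighbor of degree two.} If $v$ lies in the triangle of $E_{14}$ or $E_{15}$, two pieces remain and the ordering $a,b,c$ is admissible. Otherwise $v$ lies in a piece $\st\dd Q$ with $|Q|=2$.

For $E_5,E_6,E_8,E_{11},E_{13}$, the graph $G-v$ is split, with $S$ and the remaining full vertices as its clique. Up to symmetry, its rows are
\[
(ca,ab,bx),\quad (ba,ac,acx),\quad (ba,acx),\quad (x_1b,bc,cx_2),\quad (axb,xb,bc),
\]
respectively, and they satisfy (B) and (O). The graph $E_7-v$ has rows $ca,ab,bxc$, and has the model given in Section~\ref{sub:split}. Finally, $E_{15}$ is the square of a path on seven vertices plus the universal vertex $b$. Reversing the path maps $v$ to a vertex covered by Case~(4).
\end{proof}

This proves Theorem~\ref{main}.

\section{Minimally non-circle graphs in general}\label{sec:general}

Let $G$ have vertex set $V$ and adjacency matrix $A$ over $\FF$. The \emph{cut-rank} of $U\subseteq V$ is the rank of $A[U,V\setminus U]$. The \emph{linear rank-width} of $G$ is the least $c$ such that, in some ordering of $V$, every initial segment has cut-rank at most $c$. A graph is \emph{prime} if no $U$ with $2\le|U|\le|V|-2$ has cut-rank at most one. A \emph{vertex-minor} is obtained by deleting vertices and complementing neighborhoods.

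Let $\LL(G)$ be the space of all vectors $(x_v,(Ax)_v)_{v\in V}\in(\FF^2)^V$ with $x\in\FF^V$. A \emph{selection} on $U$ is a map $\tau\colon U\to\FF^2\setminus\{0\}$. We write $\LL(G)/\tau$ for the set of restrictions to $V\setminus U$ of those $\xi\in\LL(G)$ with $\xi(u)\in\{0,\tau(u)\}$ for all $u\in U$. Selecting $(0,1)$ at a single vertex $u$ gives $\LL(G-u)$. We use four known theorems.

\begin{itemize}
\item[(T1)] \cite{Bou94} A graph is a circle graph if and only if none of three specific graphs, each with at most eight vertices, is isomorphic to one of its vertex-minors.
\item[(T2)] \cite{Bou87} A prime circle graph with at least five vertices has a unique model, up to rotation and reversal.
\item[(T3)] \cite{Bou88} A graph $G_0$ on $V_0\subseteq V$ is a vertex-minor of $G$ if and only if, for some selection $\tau$ on $V\setminus V_0$, applying a suitable automorphism of $\FF^2$ in each coordinate maps $\LL(G)/\tau$ onto $\LL(G_0)$.
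\item[(T4)] \cite{RS} (see also \cite[Theorem~2]{AK}) There is a nondecreasing function $h$ with the following property. If $p$ disjoint paths cover all vertices of a graph, and no other set of disjoint paths joins the same pairs of ends, then the graph has path-width at most $h(p)$.
\end{itemize}

Now let $G$ be minimally non-circle. By (T1) it has a non-circle vertex-minor $G_0$ on a set $V_0$ with $|V_0|\le8$. Put $c_0=2h(18)+20$.

\begin{lema}\label{lem:width}
Let $U\subseteq V\setminus V_0$. Suppose that there is a circle graph $G^*$ on a disjoint union $U\cup Z$, with $1\le|Z|\le9$ and adjacency matrix $A^*$, such that $G^*[U]=G[U]$ and the matrices $A[U,V\setminus U]$ and $A^*[U,Z]$ have the same column space. Then $G[U]$ has linear rank-width at most $c_0$.
\end{lema}

\begin{proof}
Call two selections $\tau,\tau'$ on $U$ \emph{equivalent in $G$} if $\LL(G)/\tau=\LL(G)/\tau'$. Let $\tau$ be the restriction to $U$ of a selection that yields $G_0$. No selection equivalent to $\tau$ in $G$ takes the value $(0,1)$. Otherwise, by (T3), $G_0$ would be a vertex-minor of some circle graph $G-u$.

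\smallskip\noindent\emph{Equivalence in $G$ is the same as equivalence in $G^*$.} Let $\mathcal C$ be the common column space. Let $\Lambda(\tau)$ be the set of pairs $(\gamma,\varphi)$, with $\gamma\in\mathcal C$ and $\varphi$ a linear form on $\mathcal C$, for which some $x\in\FF^U$ satisfies
\[
\bigl(x_u,(A[U,U]x+\gamma)_u\bigr)\in\{0,\tau(u)\}\ \text{ for all }u\in U,\qquad \varphi(\gamma')=x\cdot\gamma'\ \text{ for all }\gamma'\in\mathcal C .
\]
This set depends only on $G[U]$, $\mathcal C$ and $\tau$. Put $\bar U=V\setminus U$ and $B=A[U,\bar U]$, and let $\varphi B$ be the vector of values of $\varphi$ on the columns of $B$. Then
\[
\LL(G)/\tau=\{(z,\ A[\bar U,\bar U]z+\varphi B): (Bz,\varphi)\in\Lambda(\tau)\}.
\]
The map $z\mapsto Bz$ is onto $\mathcal C$, and $\varphi\mapsto\varphi B$ is injective. So $\LL(G)/\tau$ and $\Lambda(\tau)$ determine each other. The same holds for $G^*$.

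\smallskip\noindent\emph{Selections as trails.} We recall the standard description of $\LL(G^*)$ by a $4$-regular graph (see~\cite{Bou88}). Fix a model of $G^*$, and let $F$ be the $4$-regular multigraph with one edge for each two consecutive letters. At a vertex $v$, number the half-edges $1,2$ (entering and leaving one occurrence) and $3,4$ (entering and leaving the other). For an edge set $E$ with all degrees even, let $e_i\in\FF$ indicate whether half-edge $i$ belongs to $E$, and put $\xi_E(v)=(e_1+e_2,e_2+e_3)$.

As we go around the word, membership in $E$ changes at both occurrences of $v$ or at neither, according to the value of $x_v=e_1+e_2$. Every $x$ arises in this way, and $e_2+e_3=(A^*x)_v$. Hence $\LL(G^*)$ is the set of all $\xi_E$.

The three nonzero elements $\pi$ of $\FF^2$ correspond to the three pairings of the half-edges at $v$: we have $\xi_E(v)\in\{0,\pi\}$ if and only if $E$ splits neither pair. So a selection on $U$ decomposes the edges of $F$ into closed trails inside $U$ and $2|Z|$ open trails. The open trails match up the half-edges at $Z$, and $\LL(G^*)/\tau$ depends only on this matching $\mu$. A \emph{routing} is a set of edge-disjoint trails, with inner vertices in $U$, that realizes $\mu$.

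\smallskip\noindent\emph{Every routing uses all edges of $F$.} Otherwise the unused edges include a cycle inside $U$; let $u$ be a vertex of it. If the routing misses $u$, it is compatible with all three pairings at $u$. If it passes through $u$, it is compatible with one pairing, and inserting the cycle in either direction gives routings compatible with the other two. So some routing extends to a selection with matching $\mu$ and value $(0,1)$ at $u$. This selection is equivalent to $\tau$, a contradiction.

\smallskip\noindent\emph{A unique linkage.} Let $\Gamma$ be the graph on the half-edges of $F$ defined as follows. Join the two halves of each edge. For each $u\in U$ with $\tau$-pairs $\{g_1,g_2\}$ and $\{g_3,g_4\}$, add the path $g_1g_2g_3g_4$. The open trails of $\tau$ use all edges of $F$, so they give $2|Z|$ disjoint paths that cover $\Gamma$.

Any disjoint paths with the same pairs of ends yield a routing, so they use every edge of $\Gamma$ that comes from an edge of $F$. They therefore use a perfect matching of each path $g_1g_2g_3g_4$, and there is only one. By (T4), $\Gamma$ has path-width at most $h(18)$. Since $F[U]$ is a minor of $\Gamma$, the path-width of $F$ is at most $h(18)+9$.

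Order $V(F)$ by first appearance in such a path-decomposition. At most $4(h(18)+10)=2c_0$ edges leave any initial segment $J$. So the letters outside $J$ form at most $c_0$ maximal factors of the model. For each of these factors, take the vector in $\FF^J$ that records the parity of the number of earlier occurrences of each letter of $J$. The neighborhood in $J$ of any vertex outside $J$ is a sum of two of these vectors. Hence $J$ has cut-rank at most $c_0$ in $G^*$. Restricting the ordering to $U$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We show that $G$ has linear rank-width at most $c=c_0+9$. We may assume $|V|\ge7$. Take distinct $v,w\in V_0$.

\case{1} \textit{$G-v-w$ is prime.} By (T2), there are models of $G-v$ and $G-w$ that restrict to the same model of $G-v-w$. Superimposing them gives a circle graph $G^*$ on $V$ that differs from $G$ at most in the pair $vw$. Apply Lemma~\ref{lem:width} with $U=V\setminus V_0$ and $Z=V_0$, and put $V_0$ at the end of the ordering. This raises each cut-rank by at most eight.

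\case{2} \textit{$G-v-w$ is not prime.} Partition its vertices into $V_1,V_2$, each of size at least two, so that $A[V_1,V_2]$ has rank at most one. Let $U=V_1\setminus V_0$. Choose $u\in V_2$ whose column spans the column space of $A[U,V_2]$, and let $Z=(V_0\setminus V_2)\cup\{u\}$. The graph $G^*=G[U\cup Z]$ misses a vertex of $V_2$, so it is a circle graph. By Lemma~\ref{lem:width}, $G[V_1\setminus V_0]$ has linear rank-width at most $c_0$. By symmetry, so does $G[V_2\setminus V_0]$. Concatenating the two orderings and then $V_0$ gives width at most $c_0+9$.

\smallskip
Let $k=2^c+1$. Every graph of linear rank-width at most $c$ is encoded by a word over $\Sigma_k$: label the vertices already created by their neighborhoods among the remaining ones, and keep one label for the new vertex. In the graph encoded by a word, adjacency of two positions is definable in monadic second-order logic on words, and so is the parity of a set of positions. By (T1) and (T3), being a circle graph is expressible in monadic second-order logic with parity, as shown by Courcelle and Oum~\cite{CO}. Hence so is being minimally non-circle. B\"uchi's theorem~\cite{Bu} now gives the automaton. It also follows that there are at most $|\Sigma_k|^N$ minimally non-circle graphs of order $N$.

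For the lower bound, take a cycle of length $N-1\geq5$ and a hub $u$ with at least five neighbors on it. In the unique model of the cycle, each chord cuts off a short arc and every point lies in at most two of these arcs. So a new chord crosses at most four chords, and the graph is not a circle graph.

Deleting the hub leaves a cycle. Deleting any other vertex leaves a path plus $u$, and we build a model along the path, keeping an occurrence of the latest vertex $p$ next to an occurrence of $u$. To add the next vertex, wrap both letters if it is adjacent to $u$, and wrap only $p$ otherwise. So all these graphs are minimally non-circle. They fall into at least $(2^{N-1}-O(N^4))/(2N^2)$ isomorphism classes.
\end{proof}

\section{Final remarks and future challenges}\label{sec:final}

Theorem~\ref{main} settles the chordal case. For arbitrary graphs, Theorem~\ref{general} shows that a finite description of the obstructions exists, but it does not exhibit one. We close with three problems.

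\begin{itemize}
\item Write down the automaton of Theorem~\ref{general}, or an equivalent explicit list of families. Some families must have exponentially many members of each order, in contrast with the chordal case.

\item Find the largest linear rank-width of a minimally non-circle graph. Our bound $2h(18)+29$ comes from the theorem of Robertson and Seymour and is presumably far too large. A small bound would bring the first problem within reach of a computation.

\item Find explicit lists for natural classes that include the chordal graphs, such as weakly chordal graphs or graphs with no induced $4$-cycle. The first step would be a version of Lemmas~\ref{lem:glue} and~\ref{lem:rigid} for separators that are not cliques.
\end{itemize}

\end{document}
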